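\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRmn}{\mathbb{R}^{m\times n}}
\newcommand{\son}{\mathrm{SO}(n)}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\overline{B}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Step}[1]{\medskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

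\title[Quantitative rigidity from one stopping time]{A short proof of Borken's
characterization of quantitatively rigid submanifolds of $\RRmn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borken recently showed that a compact $C^1$-submanifold with boundary
$K\subset\RRmn$ satisfies the estimate
$\norm{Du-(Du)_Q}_{L^p}\le C\norm{\dist_K(Du)}_{L^p}$ on the unit cube, $1<p<\infty$,
precisely when $K$ is sequentially rigid and its tangent spaces are exactly rigid.
We give a short proof of this theorem and of its stability under small Lipschitz
perturbations. A single Calder\'on--Zygmund decomposition replaces the
John--Nirenberg type inequality of the original proof, and the theory of
$\mathbb{C}$-elliptic operators is not needed. The argument also shows that an
arbitrary compact, sequentially rigid set satisfies the estimate as soon as it
does so near each of its points.
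\end{abstract}
\maketitle

\section{Introduction}

A smooth map on a domain of $\RR^n$ whose gradient is a rotation at every point is
affine. This is Liouville's theorem. \textsc{Reshetnyak} \cite{Res} found the
corresponding compactness statement for gradients that approach $\son$, and
\textsc{Friesecke, James and M\"uller} \cite{FJM} obtained the optimal rate: the
$L^2$ distance of a gradient from the nearest constant rotation is bounded by a
multiple of its $L^2$ distance from the set $\son$. See \cite{Conti} for a recent
exposition. Each of the three properties makes sense for other sets of matrices.
We use the terminology of \cite{Borken}.

\begin{definition}
Let $Q:=(0,1)^n$ and $p\in(1,\infty)$. A closed set $H\subset\RRmn$ satisfies
\begin{enumerate}[(i)]
\item \emph{exact rigidity} if the only maps $u\in W^{1,\infty}(Q;\RR^m)$ with
$Du\in H$ a.e.\ are affine;
\item \emph{sequential rigidity} if, whenever $(u_j)$ converges weakly-$*$ in
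$W^{1,\infty}(Q;\RR^m)$ and $\dist_H(Du_j)\to0$ in measure, the gradients $Du_j$
converge in measure to a constant matrix in $H$;
\item \emph{$L^p$ quantitative rigidity} if for some $C<\infty$ and all
$u\in W^{1,p}(Q;\RR^m)$,
\begin{equation}\label{eq:QR}
\norm{Du-(Du)_Q}_{L^p(Q)}\le C\norm{\dist_H(Du)}_{L^p(Q)}.
\end{equation}
\end{enumerate}
Here $(Du)_Q$ is the mean of $Du$. The least $C$ in \eqref{eq:QR} is denoted by
$C_{QR}(H,p)$, with the value $\infty$ if there is none.
\end{definition}

\textsc{Lamy, Lorent and Peng} \cite{LLP} determined which smooth closed curves in
$\RR^{2\times2}$ satisfy \eqref{eq:QR} with $p=2$. \textsc{Borken} \cite{Borken}
then settled the question for all compact submanifolds $K\subset\RRmn$, in terms of
two qualitative conditions:
\begin{enumerate}[(a)]
\item\label{a} $K$ satisfies sequential rigidity;
\item\label{b} all tangent spaces $T_AK$, $A\in K$, satisfy exact rigidity.
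\end{enumerate}

\subsection{Main results}
We give new proofs of the two main theorems of \cite{Borken}.

\begin{theorem}[Borken]\label{thm:main}
Let $p\in(1,\infty)$. For a compact $C^1$-submanifold with boundary
$K\subset\RRmn$, $L^p$ quantitative rigidity is equivalent to \ref{a} and \ref{b}
together.
\end{theorem}

\begin{theorem}[Borken]\label{thm:stab}
Let $p$ and $K$ be as in Theorem~\ref{thm:main}, with $C_{QR}(K,p)<\infty$. There are
$\rho>0$ and $C<\infty$, depending only on $K$ and $p$, such that
$C_{QR}(\Phi(K),p)\le C$ for every $\Phi:\RRmn\to\RRmn$ with
$\Lip(\Phi-\mathrm{id})\le\rho$.
\end{theorem}

The central part of our argument does not use the manifold structure. It gives the
following local-to-global principle, which appears to be new.

\begin{theorem}\label{thm:local}
Let $p\in(1,\infty)$. A compact set $K\subset\RRmn$ satisfies $L^p$ quantitative
rigidity if and only if it satisfies sequential rigidity and every $A\in K$ is the
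center of a closed ball $\cB(A,r_A)$, $r_A>0$, with
$C_{QR}(K\cap\cB(A,r_A),p)<\infty$.
\end{theorem}

Let us compare the proof with that of \cite{Borken}, the only earlier one known to
us. The difficulty is that $Du$ may leave the small ball, of radius $\delta$ say, in
which $K$ resembles a tangent space. As in \cite{Borken}, we control this by using
\ref{a} on the cubes of a Calder\'on--Zygmund decomposition \cite{CZ}, and then
absorb the error. In \cite{Borken} the height of the decomposition is comparable to
the small oscillation $\eta$ that \ref{a} provides. One decomposition then gains
only a fixed factor. It is therefore iterated, outside a bad set defined by a maximal
function, to obtain exponential decay of level sets, and this decay is integrated.

We decompose at a height comparable to $\delta$, and choose $\eta\ll\delta$
afterwards. The good part of $Du$ then stays in the small ball, and the bad part gains
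the factor $\eta/\delta$ at once. The iteration, the bad set and the level set
estimates all disappear. The linear theory is shorter too. Testing \ref{b} with
quadratic maps makes Smith's theorem on $\mathbb{C}$-elliptic operators unnecessary,
and we never use the continuity of $C_{QR}$ on the Grassmannian.

Other ideas used below have a longer history. Rescaling an inequality obtained by
compactness and summing it over a covering is the method of \textsc{Ball and James}
\cite{BJ} and \textsc{De Lellis and Sz\'ekelyhidi} \cite{DLS} for incompatible
wells. It is also familiar from good-$\lambda$ arguments such as \cite{CP}. The
derivation of Korn's inequality from a negative norm estimate is classical, see
\cite[Ch.~III]{DL}. For $K=\son$, a different reduction of \eqref{eq:QR} to Korn's
inequality, based on regular approximation of almost isometries, is given by
\textsc{Conti, Dolzmann and M\"uller} \cite[Sect.~7.1]{CDM}.

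\subsection{Structure of the paper}
Section~\ref{sec:prelim} turns each of \ref{a} and \ref{b} into an inequality.
Theorems~\ref{thm:main} and~\ref{thm:local} are proved in Section~\ref{sec:main},
and Theorem~\ref{thm:stab} in Section~\ref{sec:stab}. Section~\ref{sec:ex} contains
two examples.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{General notation}
We fix $p\in(1,\infty)$ and write $\norm{\cdot}$ for the norm of $L^p(Q)$. Matrices
carry the Euclidean norm, and all sets of matrices are assumed nonempty. The mean of
$f$ over a cube $R$ is $(f)_R$. Since $\abs{Q}=1$ and distance functions are
$1$-Lipschitz, every closed set $H$ and every matrix $A$ satisfy
\begin{align}
\dist_H((Du)_Q)&\le\norm{Du-(Du)_Q}+\norm{\dist_H(Du)},\label{eq:mean}\\
\norm{Du-(Du)_Q}&\le2\norm{Du-A}.\label{eq:best}
\end{align}

We quote two classical facts about Sobolev functions. In both, $C$ depends only on
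$m$, $n$ and $p$.

\smallskip\noindent
\emph{Lipschitz truncation} \cite[Prop.~A.1]{FJM}. For $u\in W^{1,p}(Q;\RR^m)$ and
$\lambda>0$ there is $v\in W^{1,\infty}(Q;\RR^m)$ with
\begin{equation}\label{eq:trunc}
\norm{Dv}_{L^\infty}\le C\lambda,\qquad
\norm{Du-Dv}^p\le C\int_{\{\abs{Du}>\lambda\}}\abs{Du}^p\dx.
\end{equation}

\smallskip\noindent
\emph{Ne\v{c}as' inequality} (\cite{Necas}, or by duality \cite{Bog}). For
$f\in L^p(Q)$,
\begin{equation}\label{eq:necas}
\norm{f-(f)_Q}\le C\sum_{k=1}^n\norm{\partial_kf}_{W^{-1,p}},
\end{equation}
where $\norm{T}_{W^{-1,p}}$ is the supremum of $\abs{\langle T,\varphi\rangle}$ over
all $\varphi\in C_c^\infty(Q)$ with $\norm{D\varphi}_{L^{p/(p-1)}}\le1$.

\subsection{A consequence of sequential rigidity}
Sequential rigidity gives \eqref{eq:QR} up to an arbitrarily small additive error.
This is the usual truncation argument, which is also used in \cite{Borken}.

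\begin{lemma}\label{lem:soft}
Let $K\subset\RRmn$ be compact and satisfy sequential rigidity. For every $\eta>0$
there is $\Lambda\ge1$ such that
\begin{equation}\label{eq:soft}
\norm{Du-(Du)_Q}\le\eta+\Lambda\norm{\dist_K(Du)}\qquad\forall u\in W^{1,p}(Q;\RR^m).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $\eta>0$ and maps $u_j$ with
$\norm{Du_j-(Du_j)_Q}>\eta+je_j$, where $e_j:=\norm{\dist_K(Du_j)}$. Choose $L>0$
with $K\subset\cB(0,L)$, so that $\abs{Du_j}\le L+\dist_K(Du_j)$. By \eqref{eq:best}
with $A=0$ we have $je_j\le2L+2e_j$, and hence $e_j\to0$.

Where $\abs{Du_j}>2L$ we have $\abs{Du_j}\le2\dist_K(Du_j)$. Thus \eqref{eq:trunc}
with $\lambda=2L$ gives uniformly Lipschitz maps $v_j$ with $\norm{Du_j-Dv_j}\to0$.
In particular $\dist_K(Dv_j)\to0$ in measure. After subtracting constants and passing
to a subsequence, $(v_j)$ converges weakly-$*$ in $W^{1,\infty}$. So $Dv_j$ converges
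to a constant $A$ in measure, and by boundedness in $L^p$. Then $Du_j\to A$ in $L^p$,
which by \eqref{eq:best} contradicts $\norm{Du_j-(Du_j)_Q}>\eta$.
\end{proof}

\subsection{Rigidity of subspaces and of flat sets}
Let $V\subset\RRmn$ be a subspace. We call a set $H\subset\RRmn$
\emph{$\eps$-flat over $V$} if
\[
\dist_V(B-B')\le\eps\abs{B-B'}\qquad\forall B,B'\in H.
\]

\begin{lemma}\label{lem:flat}
If a subspace $V$ satisfies exact rigidity, there are $\eps>0$ and $M\ge1$ such that
$C_{QR}(H,p)\le M$ for every closed set $H$ that is $\eps$-flat over $V$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $V^\perp$.

\Step{1} Let $\mathcal S$ be the space of tuples $S=(S_1,\dots,S_n)$ of $m\times n$
matrices with the symmetry of second derivatives, $(S_k)_{ij}=(S_j)_{ik}$. For
$S\in\mathcal S$, the field $\sum_kx_kS_k$ is the gradient of the quadratic map
$x\mapsto\frac12\sum_kx_kS_kx$. If all $S_k$ lie in $V$, exact rigidity therefore
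forces $S=0$. So $S\mapsto(PS_1,\dots,PS_n)$ is injective on $\mathcal S$ and has a
linear left inverse $\mathcal L$. For $u\in W^{1,p}(Q;\RR^m)$ and any constant matrix
$A$ it follows that, as distributions,
\[
(\partial_1Du,\dots,\partial_nDu)
=\mathcal L\bigl(\partial_1P(Du-A),\dots,\partial_nP(Du-A)\bigr).
\]
Apply \eqref{eq:necas} to each entry of $Du$. Since
$\norm{\partial_kg}_{W^{-1,p}}\le\norm{g}$, we find $C_V>0$, independent of $u$ and
$A$, with
\begin{equation}\label{eq:korn}
\norm{Du-(Du)_Q}\le C_V\norm{P(Du-A)}.
\end{equation}

\Step{2} Set $\eps:=1/(4C_V)$ and let $H$ be closed and $\eps$-flat over $V$. Write
$a:=\norm{Du-(Du)_Q}$ and $e:=\norm{\dist_H(Du)}$. If $A\in H$ is a point nearest to
$(Du)_Q$, then $\norm{Du-A}\le2a+e$ by \eqref{eq:mean}. For a matrix $F$ with nearest
point $B\in H$, flatness gives
\[
\abs{P(F-A)}\le\abs{F-B}+\eps\abs{B-A}\le(1+\eps)\dist_H(F)+\eps\abs{F-A}.
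\]
Hence \eqref{eq:korn} yields $a\le C_V\bigl((1+2\eps)e+2\eps a\bigr)$, that is,
$a\le(2C_V+1)e$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:main}

Let $K$ be a $k$-dimensional $C^1$-submanifold with boundary and $A\in K$. By
definition, a neighborhood of $A$ in $K$ is the homeomorphic image of a $C^1$ map
$\psi:U\to\RRmn$ such that $\psi(0)=A$ and $J:=D\psi(0)$ is injective with range
$T_AK$. Here $U$ is an open ball around $0\in\RR^k$, or the intersection of such a
ball with $\{z_k\ge0\}$. Since $U$ is convex and $D\psi$ is continuous,
\begin{equation}\label{eq:chart}
\psi(z)-\psi(z')=J(z-z')+o(\abs{z-z'})\qquad\text{as }z,z'\to0\text{ in }U.
\end{equation}
The left-hand side has distance $o(\abs{z-z'})$ from $T_AK$. As $J$ is injective, its
length is at least a fixed multiple of $\abs{z-z'}$ for $z,z'$ near $0$. Thus, for
every $\eps>0$,
\begin{equation}\label{eq:locflat}
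K\cap\cB(A,r)\text{ is $\eps$-flat over }T_AK\text{ if $r>0$ is small enough.}
\end{equation}

\subsection{Proof of Necessity}\label{sec:nec}
Assume $C_{QR}(K,p)<\infty$. Let $u_j$ converge weakly-$*$ to $u$ in $W^{1,\infty}$,
with $\dist_K(Du_j)\to0$ in measure. The gradients are uniformly bounded, so
$\norm{\dist_K(Du_j)}\to0$. Since $(Du_j)_Q\to(Du)_Q$, the estimate \eqref{eq:QR}
gives $Du_j\to(Du)_Q$ in $L^p$, and $(Du)_Q\in K$ by \eqref{eq:mean}. This proves
\ref{a}, for any compact set $K$.

For \ref{b} we blow up, as in \cite{Borken}. We may assume $k\ge1$. Let $A\in K$ and
let $u\in W^{1,\infty}(Q;\RR^m)$ satisfy $Du\in T_AK$. Then $Du=Jw$ with
$w\in L^\infty(Q;\RR^k)$. Adding to $u$ a linear map with gradient in $T_AK$, we can
arrange that $w_k\ge0$. For small $t>0$ we then have $tw\in U$ a.e., even if $A$ is a
boundary point. By \eqref{eq:QR} for the map $x\mapsto Ax+tu(x)$ and by
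\eqref{eq:chart},
\[
t\norm{Du-(Du)_Q}\le C_{QR}(K,p)\norm{A+tJw-\psi(tw)}=o(t).
\]
Hence $u$ is affine. \qed

\subsection{Proof of Sufficiency}
The main step is the following proposition.

\begin{proposition}\label{prop:key}
Let $K\subset\RRmn$ be closed, $\delta>0$ and $M,\Lambda\ge1$. Suppose that
\begin{enumerate}[(i)]
\item\label{i} $C_{QR}(K\cap\cB(A,4\delta),p)\le M$ for every $A\in K$;
\item\label{ii} \eqref{eq:soft} holds with this $\Lambda$ and with
$\eta:=2^{-n-2}\delta/M$.
\end{enumerate}
Then $C_{QR}(K,p)\le6M\Lambda$.
\end{proposition}

\begin{proof}[Proof that Proposition~\ref{prop:key} implies
Theorems~\ref{thm:local} and~\ref{thm:main}]
Passing to a closed subset increases the distance function, so it does not increase
$C_{QR}$. Together with Section~\ref{sec:nec}, this shows that the conditions of
Theorem~\ref{thm:local} are necessary.

Conversely, suppose that they hold. By compactness and the Lebesgue number lemma,
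there are $A_1,\dots,A_N\in K$ and $\delta>0$ such that
\begin{equation}\label{eq:cover}
\text{each }K\cap\cB(A,4\delta),\ A\in K,\text{ lies in one of the sets }
K_i:=K\cap\cB(A_i,r_{A_i}).
\end{equation}
So \ref{i} holds with $M:=1+\max_iC_{QR}(K_i,p)$. Lemma~\ref{lem:soft} provides
$\Lambda$ as in \ref{ii}, and Theorem~\ref{thm:local} follows.

If $K$ is a compact $C^1$-submanifold with boundary satisfying \ref{a} and \ref{b},
then \eqref{eq:locflat} and Lemma~\ref{lem:flat} provide the radii $r_A$ required in
Theorem~\ref{thm:local}. This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $u\in W^{1,p}(Q;\RR^m)$ and set
\[
a:=\norm{Du-(Du)_Q},\qquad e:=\norm{\dist_K(Du)}.
\]
If $\Lambda e\ge\eta$, then \ref{ii} gives $a\le2\Lambda e$ and we are done. We may
thus assume $\Lambda e<\eta$, so that $e\le\eta$ and $a\le2\eta$.

\Step{1} We decompose $Du$. Let $f:=\abs{Du-(Du)_Q}^p$, and let $\{R_i\}$ be the
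maximal dyadic subcubes $R$ of $Q$ with $(f)_R>2^{-n}\delta^p$. They are pairwise
disjoint, so
\begin{equation}\label{eq:size}
\sum_i\abs{R_i}\le2^n\delta^{-p}\int_Qf\dx=2^n(a/\delta)^p.
\end{equation}
Define the good part of $Du$ by
\[
G:=(Du)_{R_i}\ \text{ on }R_i,\qquad G:=Du\ \text{ on }Q\setminus\bigcup_iR_i.
\]
Since $(f)_Q\le(2\eta)^p\le2^{-n}\delta^p$, the cube $Q$ is not selected. Each $R_i$
therefore has a parent, on which the mean of $f$ is at most $2^{-n}\delta^p$. Hence
$(f)_{R_i}\le\delta^p$. Outside the cubes $R_i$, Lebesgue's differentiation theorem
gives $f\le\delta^p$ a.e. With Jensen's inequality we conclude that
\begin{equation}\label{eq:good}
\abs{G-(Du)_Q}\le\delta\qquad\text{a.e.\ in }Q.
\end{equation}

\Step{2} We estimate the bad part $Du-G$. Write $R_i=x_i+\ell_iQ$ and apply \ref{ii}
to the map $y\mapsto\ell_i^{-1}u(x_i+\ell_iy)$. This gives
\[
\norm{Du-G}_{L^p(R_i)}\le\eta\abs{R_i}^{1/p}+\Lambda\norm{\dist_K(Du)}_{L^p(R_i)}.
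\]
Take the $\ell^p$ norm in $i$. By \eqref{eq:size} and the choice of $\eta$,
\begin{equation}\label{eq:bad}
\norm{Du-G}\le\frac{2^n\eta}{\delta}\,a+\Lambda e=\frac{a}{4M}+\Lambda e.
\end{equation}

\Step{3} By \eqref{eq:mean} there is $A\in K$ with
$\abs{(Du)_Q-A}\le a+e\le3\eta\le\delta$. Set $H:=K\cap\cB(A,4\delta)$. By
\eqref{eq:good} we have $\abs{G(x)-A}\le2\delta$ for a.e.\ $x$, so any point of $K$
nearest to $G(x)$ lies in $H$. Thus $\dist_H(G)=\dist_K(G)$, and therefore
\[
\dist_H(Du)\le\dist_K(Du)+2\abs{Du-G}\qquad\text{a.e.\ in }Q.
\]
Now apply \ref{i} to $u$, and then use \eqref{eq:bad}:
\[
a\le M\norm{\dist_H(Du)}\le Me+2M\norm{Du-G}\le\frac a2+3M\Lambda e.
\]
Since $a$ is finite, $a\le6M\Lambda e$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:stab}}\label{sec:stab}

We verify the hypotheses of Proposition~\ref{prop:key} for the compact set
$\tilde K:=\Phi(K)$, with constants that do not depend on $\Phi$. Translating
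$\tilde K$ does not change $C_{QR}$, so we may assume that $\Phi$ fixes a point
of $K$.

By Theorem~\ref{thm:main}, each $T_AK$ satisfies exact rigidity. Let $\eps_A$ and
$M_A$ be its constants from Lemma~\ref{lem:flat}. By \eqref{eq:locflat}, choose
$r_A>0$ so that $K\cap\cB(A,r_A)$ is $(\eps_A/4)$-flat over $T_AK$. For these radii
take $A_i$, $K_i$ and $\delta$ as in \eqref{eq:cover}. Set $M:=\max_iM_{A_i}$ and
$\Lambda:=1+C_{QR}(K,p)$, and fix $\rho\in(0,\frac12]$ with
\[
\rho\le\tfrac14\min_i\eps_{A_i},\qquad\Lambda\rho\diam K\le2^{-n-3}\delta/M.
\]

Since $\rho\le\frac12$, we have $\abs{B-B'}\le2\abs{\Phi(B)-\Phi(B')}$ for all
$B,B'$. By \eqref{eq:cover}, each set $\tilde K\cap\cB(\Phi(A),2\delta)$ with
$A\in K$ is therefore contained in some $\Phi(K_i)$. The set $\Phi(K_i)$ is
$\eps_{A_i}$-flat over $T_{A_i}K$, because for $B,B'\in K_i$
\[
\dist_{T_{A_i}K}\bigl(\Phi(B)-\Phi(B')\bigr)
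\le\bigl(\tfrac14\eps_{A_i}+\rho\bigr)\abs{B-B'}
\le\eps_{A_i}\abs{\Phi(B)-\Phi(B')}.
\]
By Lemma~\ref{lem:flat}, $\tilde K$ satisfies \ref{i} with $\delta/2$ in place of
$\delta$.

Next, $\abs{\Phi(B)-B}\le\rho\diam K$ for $B\in K$, so
$\dist_K\le\dist_{\tilde K}+\rho\diam K$. The estimate \eqref{eq:QR} for $K$ then
gives
\[
\norm{Du-(Du)_Q}\le2^{-n-3}\delta/M+\Lambda\norm{\dist_{\tilde K}(Du)}.
\]
This is \ref{ii} for $\tilde K$ and $\delta/2$. Hence
$C_{QR}(\tilde K,p)\le6M\Lambda$. \qed

\section{Examples}\label{sec:ex}

\begin{example}[Rotations]
As noted in \cite{Borken}, Theorem~\ref{thm:main} applies to $K=\son$. Condition
\ref{a} is Reshetnyak's theorem \cite{Res}, and \ref{b} holds because a map with
skew-symmetric gradient is affine. On a cube, the estimate of \cite{FJM} thus follows
for all $p\in(1,\infty)$ from Reshetnyak's theorem, Korn's inequality, truncation and
one Calder\'on--Zygmund decomposition.
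\end{example}

\begin{example}[Several wells]
Let $K$ be a finite disjoint union of compact sets, not necessarily manifolds, each
of which satisfies $L^p$ quantitative rigidity. A small ball around a point of $K$
meets only one of these sets. By Theorem~\ref{thm:local}, $K$ satisfies $L^p$
quantitative rigidity if and only if it satisfies sequential rigidity. This recovers
the reduction of multiwell rigidity to one-well rigidity from \cite{DLS}.
\end{example}

\end{document}
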